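\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\B}{\mathbf B}
\newcommand{\W}{\mathbb W}
\newcommand{\V}{\mathcal V}
\newcommand{\n}{\nabla}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stationary varifolds in the Gauss image]{Stationary varifolds in the Gauss image and Bernstein type theorems in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a submanifold of $\R^{n+m}$ with parallel mean curvature and Euclidean volume growth is an affine plane unless the closure of its Gauss image contains a generalized closed geodesic of the Grassmann manifold, that is, the support of a stationary one-dimensional varifold. Thus every convex supporting set gives a Bernstein theorem, in every dimension and codimension, without embeddedness or a Poincar\'e inequality. The proof also covers functions which are not convex but are strongly subharmonic along the Gauss map. For the region $\W_{1/3}$ of Jost, Xin and Yang we show that completeness alone suffices, and we deduce a Bernstein theorem for entire graphs whose slope is not assumed to be bounded.
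\end{abstract}

\maketitle

\section{Introduction}

By Bernstein's theorem, an entire minimal graph in $\R^3$ has constant Gauss map. Osserman \cite{O} proved the same for every complete minimal surface whose normals omit an open set. In higher dimension and codimension, one would like to know which restrictions on the Gauss image still force a complete minimal submanifold to be flat. We give a general answer under Euclidean volume growth, and we remove the growth condition as well for the regions studied in \cite{JXY3}.

Let $X:M^n\to\R^{n+m}$, $n\ge2$, be an isometric immersion of a connected oriented manifold, with second fundamental form $B$ and Gauss map $\gamma:M\to\G=\G_{n,m}$. If the mean curvature is parallel, then $\gamma$ is harmonic \cite{RV}. The method of Hildebrandt--Jost--Widman \cite{HJW} rests on this fact, and it has a geometric and an analytic part. The geometric part looks for a large region in $\G$ with a function $F$ such that
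\begin{equation}\label{strong}
\Delta(F\circ\gamma)\ge |B|^2
\end{equation}
as long as $\gamma$ stays in the region. A multiple of a strictly convex function will do. Following Gordon \cite{Go}, a set is called \emph{convex supporting} if each of its compact subsets has a neighborhood with a strictly convex function. The analytic part has to deduce from \eqref{strong} that $\gamma$ is constant.

The geodesic ball used in \cite{HJW} was enlarged by Jost--Xin \cite{JX} and Wang \cite{Wa}. Jost--Xin--Yang \cite{JXY2,JXY4} went beyond convexity and treated all entire minimal graphs of slope at most $3$. In these results $M$ is a graph with bounded gradient, so the theory of uniformly elliptic equations is available. The situation changes for regions which do not lie in one matrix chart. Two such regions were found by Jost--Xin--Yang: the complement of a half-equator in $\G_{n,1}=S^n$ \cite{JXY1}, and the set $\W_{1/3}\subset\G_{n,m}$ \cite{JXY3}. Now $M$ might consist of many sheets joined by thin necks, and a bounded subharmonic function need not be constant. The catenoid of dimension $n\ge3$ even carries a bounded function whose Laplacian is $|B|^2$.

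For this reason the Bernstein theorems of \cite{JXY1,JXY3} assume volume doubling and a Neumann--Poincar\'e inequality on $M$, the so-called DVP-condition. Their proofs also need a whole family of auxiliary functions, adapted to the region. For embedded minimal hypersurfaces with Euclidean volume growth, and for the complement of a half-equator, Ding \cite{D} removed the Poincar\'e inequality. We know of no result for a general convex supporting set.

The simplest obstruction to the existence of a strictly convex function is a closed geodesic. A balanced network of geodesics, or any stationary one-dimensional varifold (Definition \ref{var}), is an obstruction for the same reason. Our first theorem says that a non-flat submanifold must produce one of these. We write $\B_R$ for the open ball of radius $R$ about $0\in\R^{n+m}$ and put $M_R=X^{-1}(\B_R)$. We say that $M$ has \emph{Euclidean volume growth} if $X$ is proper and $\sup_{R\ge1}R^{-n}\Vol(M_R)<\infty$.

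\begin{thm}\label{A}
Let $M^n$ be a submanifold of $\R^{n+m}$ with parallel mean curvature and Euclidean volume growth. If $M$ is not an affine $n$-plane, then the closure of its Gauss image contains the support of a nonzero stationary $1$-varifold of $\G_{n,m}$. In particular, $M$ is affine if its Gauss image lies in a compact subset of a convex supporting set.
\end{thm}

This contains Ding's theorem, now for immersions. It also gives new regions already in $S^n$: the half-equator may be replaced by the walls of many other partitions of a hemisphere into convex cells (Proposition \ref{walls}). Closed geodesics are real obstructions. In the Appendix we describe non-flat minimal hypersurfaces with Euclidean volume growth whose Gauss images lie within $O(n^{-1/2})$ of a great circle.

Theorem \ref{A} follows from a statement which also covers non-convex functions. A smooth vector field $\Xi$ on $\G$ induces a vector field $Y_\Xi$ on $M$ by $\lan Y_\Xi,e\ran=\lan\Xi,\gamma_*e\ran$. For $\Xi=\n F$ we have $\dv Y_\Xi=\Delta(F\circ\gamma)$.

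\begin{thm}\label{A2}
Let $M^n$ be a submanifold of $\R^{n+m}$ with parallel mean curvature and Euclidean volume growth. If there is a smooth vector field $\Xi$ on $\G_{n,m}$ with
\begin{equation}\label{main}
\dv Y_\Xi\ge|B|^2\qquad\text{on }M,
\end{equation}
then $M$ is an affine $n$-plane.
\end{thm}

So a single function satisfying \eqref{strong} is enough, whatever the shape of the region. The local version is a pointwise curvature estimate under an area bound alone (Theorem \ref{local}).

For the region $\W_{1/3}$, whose definition is recalled in \S2, no condition on the volume is needed.

\begin{thm}\label{Bw}
Let $M^n$ be a complete immersed submanifold of $\R^{n+m}$, $n\ge3$, $m\ge2$, with parallel mean curvature. If its Gauss image lies in a compact subset of $\W_{1/3}$, then $M$ is an affine $n$-plane. If $M$ is minimal and $\operatorname{rank}\gamma\le2$, then $\W_{1/3}$ may be replaced by $\W_0$.
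\end{thm}

This removes the DVP-condition from \cite[Theorem 6.1]{JXY3}. In consequence, the bound on the slope can be deleted from \cite[Theorem 1.2]{JXY3}.

\begin{thm}\label{graph}
Let $f:\R^n\to\R^m$, $n\ge3$, $m\ge2$, be a smooth map whose graph has parallel mean curvature. Suppose that for some $\beta<3$ and some indices $\alpha,i$,
\[
\Delta_f:=\big[\det(I+Df^TDf)\big]^{1/2}\le\beta\big(1+(\partial_if^\alpha)^2\big)^{1/2}\qquad\text{on }\R^n .
\]
Then $f$ is affine.
\end{thm}

The main point in the proof of Theorem \ref{A2} is that a Gauss map is more than a harmonic map. At any finite set of planes, $Y_\Xi$ can be cancelled by a divergence-free field. This gives a Caccioppoli inequality on the superlevel sets of the distance from $\gamma$ to that finite set, and De Giorgi's iteration then excludes necks between different sheets. For stable hypersurfaces and one plane, an inequality of this kind is due to Schoen (see \cite{SS}), and its use in a De Giorgi iteration is due to Bellettini \cite{Be}. The finite set comes from the Michael--Simon inequality, by an argument in the spirit of Lions \cite{Li}. For Theorem \ref{Bw} we use that $M$ fibers over $\R^{n-1}$ with one-dimensional fibers. Brownian motion shows that these fibers are almost straight, so that $M$ lies in a narrow cone.

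Two questions remain. We do not narrow the gap between the constant $3$ and the slope $9$ of the Lawson--Osserman cone \cite{LO}. Nor do we know whether the growth condition can be dropped from Theorem \ref{A} in general.

In \S2 we collect the facts we need about Grassmann manifolds. The basic vector fields and functions on $M$ are constructed in \S3, and \S4 contains the integral curvature estimates. Theorems \ref{A} and \ref{A2} are proved in \S5, and Theorems \ref{Bw} and \ref{graph} in \S6. The Appendix gives examples.

\section{Geometry of Grassmann manifolds}

Let $\G=\G_{n,m}$ be the manifold of oriented $n$-planes in $\R^{n+m}$. We identify $T_P\G$ with $\operatorname{Hom}(P,P^\perp)$, with the Hilbert--Schmidt norm, and extend its elements by zero on $P^\perp$. A vector field on $\G$ is then a matrix valued function. The Pl\"ucker embedding $\G\to\Lambda^n\R^{n+m}$ is isometric, and $w(P,Q)$ denotes the inner product of the unit $n$-vectors of $P$ and $Q$.

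\begin{defi}\label{var}
A \emph{stationary $1$-varifold} of $\G$ is a finite Borel measure $\V$ on the unit tangent bundle of $\G$ such that
\[
\int\lan\n_\xi\Xi,\xi\ran\,d\V(\xi)=0
\]
for all smooth vector fields $\Xi$ on $\G$. By its support we mean the projection of $\operatorname{spt}\V$ to $\G$.
\end{defi}

This is the usual notion \cite{Al}. The following alternative is a standard application of duality.

\begin{lem}\label{dual}
For a compact set $K\subset\G$ exactly one of the following holds.

\noindent{\rm(a)} $K$ contains the support of a nonzero stationary $1$-varifold.

\noindent{\rm(b)} There is a smooth vector field $\Xi$ on $\G$ with $\lan\n_\xi\Xi,\xi\ran\ge|\xi|^2$ for all $P\in K$ and $\xi\in T_P\G$.
\end{lem}

\begin{proof}
Clearly (a) and (b) exclude each other. Let $\widehat K$ be the compact set of unit vectors over $K$. The functions $\xi\mapsto\lan\n_\xi\Xi,\xi\ran$ form a linear subspace of $C(\widehat K)$. If (b) fails, this subspace misses the open convex cone of positive functions. By the Hahn--Banach theorem it is annihilated by a nonzero positive functional, that is, by a measure as in (a).
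\end{proof}

If $F$ is strictly convex near $K$, then (b) holds with a multiple of $\n F$, cut off away from $K$. One can also rule out (a) directly, as in the next example.

\begin{pro}\label{walls}
Let $\ell_0,\dots,\ell_k$, $k\ge1$, be distinct linear functions on $\R^{n+1}$, and let
\[
E=\big\{x\in S^n:\ x_{n+1}\le0,\ \max\nolimits_i\ell_i(x)\text{ is attained for at least two }i\big\}.
\]
Then the support of every nonzero stationary $1$-varifold of $S^n$ meets $E$.
\end{pro}

For $\ell_0=-\ell_1=x_1$ the set $E$ is a half-equator. If $\ell_0,\dots,\ell_n$ are given by the vertices of a regular simplex in $\R^n\times\{0\}$ centered at $0$, then $E$ contains no half-equator; for $n=2$ it is a tripod. By Theorem \ref{A}, a minimal hypersurface with Euclidean volume growth whose Gauss image omits a neighborhood of any such $E$ is a hyperplane.

\begin{proof}
Suppose that the support $S$ of $\V$ misses $E$, and put $u=-x_{n+1}$. Then $S\cap\{u\ge0\}$ is the disjoint union of the compact sets $S_i$ on which $\ell_i$ is the strict maximum. Fix $i$, and let $\ell=\ell_i-\ell_j$ for some $j\ne i$, so that $\ell>0$ on $S_i$. Take a smooth function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi'>0$ on $(0,\infty)$. Consider
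\[
\Xi_1=\psi(u/\ell)\,(\ell\n u-u\n\ell),\qquad \Xi_2=\psi(u/\ell)\,\n\ell
\]
near $S_i$. Points of $S\setminus S_i$ close to $S_i$ have $u<0$. Hence both fields extend to smooth fields vanishing near $S\setminus S_i$.

Since $\ell\n u-u\n\ell=\ell^2\n(u/\ell)$ is a Killing field, testing with $\Xi_1$ shows that $\xi(u/\ell)=0$ for $\V$-almost all $\xi$ over $S_i\cap\{u>0\}$. The Hessian of $\ell$ is $-\ell$ times the metric, so testing with $\Xi_2$ now gives $\int_{S_i}\psi(u/\ell)\,\ell\,d\V=0$. Thus $u\le0$ on $S$. Testing with $\n u$ gives $\int u\,d\V=0$, so $u=0$ on $S$ and $S=\bigcup S_i$. Finally, a field equal to $\n\ell$ near $S_i$ and to zero near the other pieces gives $\int_{S_i}\ell\,d\V=0$. Hence $\V=0$.
\end{proof}

We recall the regions of \cite{JXY3}. Fix an orthonormal basis $\epsilon_1,\dots,\epsilon_{n+m}$ of $\R^{n+m}$, and let
\[
P_t=(\cos t\,\epsilon_1+\sin t\,\epsilon_{n+1})\wedge\epsilon_2\wedge\dots\wedge\epsilon_n .
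\]
Write $w(\cdot,P_0)+\sqrt{-1}\,w(\cdot,P_{\pi/2})=re^{\sqrt{-1}\,\theta}$. Then
\begin{equation}\label{wt}
w(\cdot,P_t)=r\cos(\theta-t),
\end{equation}
and $\W_c=\{r>c,\ -\pi<\theta<\pi\}$ for $0\le c<1$.

\section{Divergence formulas and subharmonic functions}

Let $\{e_i\}$ be a local orthonormal frame of $M$. For $a\in\R^{n+m}$ we denote the tangential and normal parts by $a^T$ and $a^N$. We have $\gamma_*e=B(e,\cdot)$, so $|d\gamma|=|B|$ and
\begin{equation}\label{Y}
\lan Y_\Xi,e\ran=\sum_j\lan B(e,e_j),\Xi e_j\ran,\qquad |Y_\Xi|\le C|B| .
\end{equation}
If the mean curvature $H$ is parallel, then the harmonicity of $\gamma$ gives
\begin{equation}\label{divY}
\dv Y_\Xi=\sum_i\lan\n_{\gamma_*e_i}\Xi,\gamma_*e_i\ran .
\end{equation}
In particular $|\Delta(F\circ\gamma)|\le C|B|^2$ for every smooth $F$ on $\G$. Note that \eqref{main} is invariant under dilations of $\R^{n+m}$.

The first lemma says that the radial component of $Y_\Xi$ is a divergence, up to an error which vanishes on cones. Here $\Xi^*$ is the adjoint of the matrix $\Xi\circ\gamma$; it takes values in $TM$.

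\begin{lem}\label{radial}
We have $\big|\dv(\Xi^*X^N)+\lan Y_\Xi,X^T\ran\big|\le C|B||X^N|$, with $C$ depending only on $\Xi$.
\end{lem}

\begin{proof}
We have
\[
\dv(\Xi^*X^N)=\sum_i\lan(\partial_{e_i}\Xi^*)X^N,e_i\ran+\sum_i\lan\partial_{e_i}X^N,\Xi e_i\ran .
\]
The first sum is bounded by $C|B||X^N|$. The normal part of $\partial_{e_i}X^N$ is $-B(e_i,X^T)$. So the second sum equals $-\lan Y_\Xi,X^T\ran$, by \eqref{Y}.
\end{proof}

For a nonempty finite set $S\subset\G$ we put
\[
g=g_S=\dist(\gamma,S).
\]
This is a locally Lipschitz function on $M$ with $|\n g|\le|B|$. The next lemma has no analogue for general harmonic maps.

\begin{lem}\label{cancel}
Let $M$ be minimal. There is a smooth vector field $Z$ on $M$ with
\[
\dv Z=0,\qquad |Y_\Xi-Z|\le C_0\,g\,|B|,
\]
where $C_0$ depends only on $\Xi$ and $S$.
\end{lem}

\begin{proof}
For $a,b\in\R^{n+m}$ and a smooth function $\psi$ on $\G$, let $Z_{a,b,\psi}$ be the divergence of the skew-symmetric tensor $(\psi\circ\gamma)(a^T\otimes b^T-b^T\otimes a^T)$. It is divergence free, because the codifferential has square zero. By minimality $\dv a^T=\dv b^T=0$, and therefore
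\[
Z_{a,b,\psi}=a^T(\psi\circ\gamma)\,b^T-b^T(\psi\circ\gamma)\,a^T+(\psi\circ\gamma)\big(\n_{a^T}b^T-\n_{b^T}a^T\big).
\]
Moreover,
\begin{equation}\label{bracket}
\lan\n_{a^T}b^T-\n_{b^T}a^T,e\ran=\lan B(e,a^T),b^N\ran-\lan B(e,b^T),a^N\ran .
\end{equation}
Thus $Z_{a,b,\psi}$ is linear in $B$, with coefficients which are smooth functions of $\gamma$.

For $P\in S$ choose $\psi_P$ equal to $1$ near $P$ and to $0$ near $S\setminus\{P\}$. Choose an orthonormal basis $a_{P,j}$ of $P$, and put $b_{P,j}=\Xi(P)a_{P,j}\in P^\perp$. Let
\[
Z=\sum_{P\in S}\sum_jZ_{a_{P,j},\,b_{P,j},\,\psi_P}.
\]
By \eqref{Y} and \eqref{bracket}, the coefficients of the linear expression $Y_\Xi-Z$ vanish at every $P\in S$. They are smooth on the compact manifold $\G$, and the estimate follows.
\end{proof}

For Theorem \ref{Bw} we need a bounded function on $M$ which is strongly superharmonic. Put $w_t=w(\gamma,P_t)$. We use the following two pointwise results.
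\begin{itemize}
\item If $H$ is parallel and $w_t\ge c>\frac13$ at a point, then $\Delta(1/w_t)\ge K_0|B|^2$ there, with $K_0=K_0(c)>0$ \cite[Theorem 3.1]{JXY2}.
\item If $H=0$, $\operatorname{rank}\gamma\le2$ and $w_t>0$, then $\Delta\log w_t\le-|B|^2$ \cite[Proposition 3.1]{JXY3}.
\end{itemize}
The function in the next proposition is the one constructed in \cite[Proposition 4.2]{JXY3}. We include a short verification.

\begin{pro}\label{super}
Under the hypotheses of Theorem \ref{Bw} there is a bounded smooth function $\phi$ on $M$ with $\Delta\phi\le-|B|^2$. Moreover, there is $\delta>0$ such that $|v^T|\ge\delta|v|$ at every point of $M$, for all $v\in L=\operatorname{span}\{\epsilon_2,\dots,\epsilon_n\}$.
\end{pro}

\begin{proof}
Regard $r$ and $\theta$ as functions on $M$. Choose $c<\inf r$ with $c>\frac13$, or with $c>0$ in the case of rank at most $2$. In both cases there are constants $k,C>0$, independent of $t$, such that
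\begin{equation}\label{wineq}
-\Delta w_t\ge k|B|^2-C|\n w_t|^2\qquad\text{wherever }w_t=c .
\end{equation}
Let $T=\theta-\arccos(c/r)$. This function is smooth and bounded. By \eqref{wt} we have $w_{T(x)}(x)=c$ for all $x$. Note that $\partial_tw_t=w_{t+\pi/2}$, and that at $t=T(x)$ this equals $s=\sqrt{r^2-c^2}$, which lies between a positive constant and $1$. Differentiating the identity $w_T=c$ twice, we get at $t=T(x)$
\[
\n w_t=-s\n T,\qquad s\Delta T=-\Delta w_t-2\lan\n w_{t+\pi/2},\n T\ran+c|\n T|^2 .
\]
Since $|\n w_{t+\pi/2}|\le|B|$, \eqref{wineq} gives $\Delta T\ge\frac k2|B|^2-A|\n T|^2$ for some $A>0$. So a large multiple of $-e^{AT}$ will serve as $\phi$.

By \eqref{wt}, the orthogonal projection of $P_{\theta(x)}$ to $T_xM$ has determinant $r(x)$. Its singular values are at most $1$, so each is at least $r(x)$. As $L\subset P_{\theta(x)}$, we may take $\delta=\inf r$.
\end{proof}

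\section{Curvature estimates}

In this section and the next we write $Y=Y_\Xi$ and assume \eqref{main}.

\begin{lem}\label{decay}
If $M$ has parallel mean curvature and Euclidean volume growth, then $M$ is minimal and
\[
\lim_{R\to\infty}R^{2-n}\int_{M_R}|B|^2=0 .
\]
\end{lem}

\begin{proof}
Let $\zeta$ be Lipschitz with compact support. Multiply \eqref{main} by $\zeta^2$, integrate by parts and use $|Y|\le C|B|$. This gives $\int|B|^2\zeta^2\le C\int|\n\zeta|^2$, and hence
\begin{equation}\label{rough}
\int_{M_R}|B|^2\le CR^{-2}\Vol(M_{2R}).
\end{equation}
If the constant $|H|$ were positive, then $|B|^2\ge|H|^2/n$ would give $\Vol(M_R)\le CR^{-2}\Vol(M_{2R})$. Applying this $n$ times, we would get $\Vol(M_R)\le CR^{-n}$ for large $R$, which is absurd. So $H=0$.

By the monotonicity formula \cite[\S17]{Si} and the growth assumption, $|X^N|^2|X|^{-n-2}$ is integrable on $M\setminus M_1$. Hence, with $A_R=M_{2R}\setminus M_R$,
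\begin{equation}\label{mono}
\int_{A_R}|X^N|^2=o(R^{n+2}).
\end{equation}
Let $\eta\ge0$ be smooth, with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[4,\infty)$. Multiply \eqref{main} by $\eta(|X|^2/R^2)$ and integrate by parts. Then use Lemma \ref{radial} and integrate by parts again:
\[
\int_{M_R}|B|^2\le-\frac2{R^2}\int\eta'\Big(\frac{|X|^2}{R^2}\Big)\lan Y,X^T\ran\le\frac C{R^2}\int_{A_R}\Big(|B|+\frac1R\Big)|X^N| .
\]
By \eqref{rough}, the $L^2(A_R)$ norm of $|B|+R^{-1}$ is $O(R^{(n-2)/2})$. With \eqref{mono}, the right hand side is $o(R^{n-2})$.
\end{proof}

We now localize \eqref{rough} to the part of $M$ where $\gamma$ stays away from a given finite set.

\begin{pro}\label{cacc}
Let $M$ be minimal, let $S\subset\G$ be finite and nonempty, and let $g=g_S$. There are constants $k_*,C>0$, depending only on $\Xi$ and $S$, such that
\[
\int_{\{g>k\}}|B|^2\zeta^2\le C\int_{\{g>k\}}|\n\zeta|^2
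\]
for all $0<k\le k_*$ and all Lipschitz functions $\zeta$ with compact support.
\end{pro}

\begin{proof}
Let $d=\dist(\cdot,S)$ on $\G$. Choose $g_1>0$ so small that on $\{d<2g_1\}$ the function $d^2$ is smooth and its Hessian dominates the metric. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(t)=t$ for $t\le g_1^2$ and $\vartheta$ constant for $t\ge3g_1^2$. Then $\sigma=\vartheta(g^2)$ is a smooth function of $\gamma$. By \eqref{divY},
\[
\Delta\sigma\ge|B|^2\ \text{ on }\{g\le g_1\},\qquad \Delta\sigma\ge-C_1|B|^2,\quad|\n\sigma|\le C_1|B|\ \text{ on }M .
\]
Let $Y_0=Y-Z$ with $Z$ from Lemma \ref{cancel}. Then $\dv Y_0\ge|B|^2$ and $|Y_0|\le C_0g|B|$. Put $\Lambda=C_1+1$, and fix $k_*<g_1$ with $\log(g_1/k_*)\ge2\Lambda C_0$. Let
\[
\chi=\min\Big\{1,\frac{\log_+(g/k_*)}{\log(g_1/k_*)}\Big\}.
\]
Since $|\n g|\le|B|$, we have almost everywhere
\[
\Lambda\,|\n\chi|\,|Y_0|\le\tfrac12|B|^2\,\mathbf 1_{\{k_*<g<g_1\}} .
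\]
For $k\le k_*$ consider the vector field
\[
U=\n(\sigma-k^2)_++\Lambda\chi Y_0 .
\]
Note that $\{\sigma>k^2\}=\{g>k\}$. Hence $|U|\le C|B|\mathbf 1_{\{g>k\}}$ almost everywhere. Kato's inequality gives $\Delta(\sigma-k^2)_+\ge\mathbf 1_{\{g>k\}}\Delta\sigma$. Therefore, in the sense of distributions,
\[
\dv U\ge\mathbf 1_{\{g>k\}}\Delta\sigma+\Lambda\chi|B|^2-\tfrac12|B|^2\mathbf 1_{\{k_*<g<g_1\}}\ge\tfrac12|B|^2\mathbf 1_{\{g>k\}} .
\]
In the last step we used $\Delta\sigma\ge|B|^2$ on $\{k<g<g_1\}$, and $\chi=1$ on $\{g\ge g_1\}$. Now test with $\zeta^2$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Gauss image shrinking lemmas and Bernstein type theorems}

On a minimal submanifold the Michael--Simon inequality \cite{MS} reads
\begin{equation}\label{sob}
\Big(\int_M\varphi^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C_S\int_M|\n\varphi|
\end{equation}
for nonnegative Lipschitz functions $\varphi$ with compact support. We use it first to show that at large scales the Gauss map concentrates on finitely many planes.

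\begin{lem}\label{finite}
Under the hypotheses of Theorem \ref{A2} there are a nonempty finite set $S\subset\G$ and radii $R_j\to\infty$ such that for every $k>0$
\[
R_j^{-n}\Vol\big(M_{2R_j}\cap\{g_S>k\}\big)\to0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{decay}, $M$ is minimal. Take $R_j\to\infty$, and let $M^j$ be $M$ with the immersion $X/R_j$. The volumes of $M^j_4$ are bounded, and by Lemma \ref{decay} the integrals of $|B|$ over $M^j_4$ tend to zero. Push the volume measure of $M^j_4$ forward to $\overline\B_4\times\G$ by the immersion and its Gauss map. A subsequence of these measures converges weakly to a finite measure $\mu$.

Let $\zeta\in C_c^\infty(\B_4)$ and $\psi\in C^\infty(\G)$ be nonnegative. Apply \eqref{sob} on $M^j$ to $\zeta\psi$. The term containing $\n\psi$ is bounded by $C\int_{M^j_4}|B|$, so in the limit
\[
\Big(\int(\zeta\psi)^{\frac n{n-1}}d\mu\Big)^{\frac{n-1}n}\le C_S\int\psi\,|D\zeta|\,d\mu .
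\]
Let $E\subset\G$ be compact and put $m(t)=\mu(\B_t\times E)$. Let $\psi$ decrease to $\mathbf 1_E$. Take $\zeta$ equal to $1$ on $\B_t$ and supported in $\B_{t+h}$, with $|D\zeta|\le2/h$. Letting $h\to0$, we obtain
\[
m(t)^{\frac{n-1}n}\le2C_S\,m'(t)\qquad\text{for almost all }t<4 .
\]
As $m$ is nondecreasing, $m(3)>0$ implies $m(4)\ge(2nC_S)^{-n}$. Since $\mu$ is finite, there is a bound for the number of disjoint compact sets $E$ with $\mu(\B_3\times E)>0$. Hence the measure $\mu(\B_3\times\cdot)$ on $\G$ is supported in a nonempty finite set $S$. For $k>0$ the compact set $\overline\B_2\times\{\dist(\cdot,S)\ge k\}$ has $\mu$-measure zero, and the claim follows from weak convergence.
\end{proof}

The second lemma turns this concentration in measure into a pointwise statement.

\begin{lem}\label{shrink}
Let $M$ be minimal and properly immersed, let $S$ and $k_*$ be as in Proposition \ref{cacc}, and let $0<k\le k_*/2$. There is $\varepsilon=\varepsilon(\Xi,S,k)>0$ such that for every $R>0$
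\[
\Vol\big(M_{2R}\cap\{g>k\}\big)\le\varepsilon R^n\quad\Longrightarrow\quad g\le2k\ \text{ on }M_R .
\]
\end{lem}

\begin{proof}
By scaling we may assume $R=1$. For $l\ge0$ put
\[
k_l=(2-2^{-l})k,\qquad r_l=1+2^{-l},\qquad a_l=\Vol\big(M_{r_l}\cap\{g>k_l\}\big).
\]
Take $0\le\zeta_l\le1$ equal to $1$ on $M_{r_{l+1}}$ and to $0$ outside $M_{r_l}$, with $|\n\zeta_l|\le2^{l+1}$. Apply \eqref{sob} to
\[
\varphi=\zeta_l\,\min\Big\{1,\frac{(g-k_l)_+}{k_{l+1}-k_l}\Big\}.
\]
Using $|\n g|\le|B|$, the Cauchy--Schwarz inequality and Proposition \ref{cacc}, we get
\[
a_{l+1}^{\frac{n-1}n}\le C_S\,2^{l+1}\Big(a_l+\frac1k\int_{\{g>k_l\}}|B|\zeta_l\Big)\le C\,4^l a_l ,
\]
with $C=C(\Xi,S,k)$. Since $\frac n{n-1}>1$, this recursion forces $a_l\to0$ once $a_0$ is below a positive constant depending only on $C$ and $n$. Then the open set $M_1\cap\{g>2k\}$ has volume zero, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2}]
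By Lemma \ref{decay}, $M$ is minimal. Take $S$ and $R_j$ from Lemma \ref{finite}, and let $0<k\le k_*/2$. By Lemma \ref{shrink}, $g_S\le2k$ on $M_{R_j}$ for all large $j$, and hence on $M$. Letting $k\to0$, we see that $\gamma$ takes values in the finite set $S$. Since $M$ is connected, $\gamma$ is constant. Since $M$ is complete, it is an affine plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $K$ be the closure of $\gamma(M)$. If $K$ contains the support of no nonzero stationary $1$-varifold, take $\Xi$ from Lemma \ref{dual}. Then \eqref{divY} gives \eqref{main}, and Theorem \ref{A2} applies. The last assertion follows from the remark after Lemma \ref{dual}.
\end{proof}

\begin{thm}\label{local}
Let $M^n$ be minimal and properly immersed in $\B_R$, with $\Vol(M)\le\Lambda R^n$. If \eqref{main} holds, then $|B|\le C/R$ on $M_{R/2}$, where $C$ depends only on $\Xi$ and $\Lambda$. In particular, if the Gauss image lies in a compact set $K$ which supports no nonzero stationary $1$-varifold, then $C$ depends only on $K$ and $\Lambda$.
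\end{thm}

\begin{proof}
Let $R=1$, and suppose that there is a sequence of such submanifolds with $\sup_{M_{1/2}}|B|\to\infty$. On each one, choose a maximum point $x_j$ of $(\frac34-|X|)|B|$. Translate $X(x_j)$ to the origin and dilate so that $|B|(x_j)=1$. Then $|B|\le2$ on balls whose radii tend to infinity. A subsequence converges smoothly, in the pointed sense, to a complete connected minimal immersion which is not flat, has $|B|\le2$ and satisfies \eqref{main}. By the monotonicity formula, the limit satisfies $\Vol(M_\rho)\le4^n\Lambda\rho^n$ for all $\rho$. Its geodesic unit balls have volume bounded below, so it is proper. This contradicts Theorem \ref{A2}. The last assertion follows from Lemma \ref{dual} and \eqref{divY}.
\end{proof}

\section{Bernstein type theorems without volume growth conditions}

We deduce Theorems \ref{Bw} and \ref{graph} from the following result, in which $\phi$ need not be a function of the Gauss map.

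\begin{thm}\label{B}
Let $M^n$ be a complete immersed submanifold of $\R^{n+m}$ with parallel mean curvature. Assume:

\noindent{\rm(i)} there are an $(n-1)$-dimensional subspace $L\subset\R^{n+m}$ and $\delta\in(0,1]$ such that $|v^T|\ge\delta|v|$ for all $v\in L$, at every point of $M$;

\noindent{\rm(ii)} there is a bounded $C^2$ function $\phi$ on $M$ with $\Delta\phi\le-|B|^2$.

\noindent Then $M$ is an affine $n$-plane.
\end{thm}

We argue by contradiction and begin with a reduction.

\begin{lem}\label{reduce}
If Theorem \ref{B} fails, then it fails for a simply connected minimal $M$ with bounded second fundamental form and $\inf\phi=0$.
\end{lem}

\begin{proof}
Suppose that $|B|$ is unbounded. By completeness and the usual point selection, there are points $x_j$ and radii $\rho_j$ such that $\rho_j|B|(x_j)\to\infty$ and $|B|\le2|B|(x_j)$ on the geodesic ball of radius $\rho_j$ about $x_j$. Translate and dilate so that $X(x_j)=0$ and $|B|(x_j)=1$. A subsequence converges smoothly, in the pointed sense, to a complete non-flat minimal immersion $M_\infty$ with $|B|\le2$. Condition (i) passes to the limit.

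To verify (ii), let $D\subset M_\infty$ be a smooth compact domain. Solve $\Delta\phi_D=-|B|^2$ in $D$ with zero boundary values. The solutions of the same problem for the approximating immersions lie between $0$ and $\sup\phi-\inf\phi$, by the maximum principle. Hence so does $\phi_D$. As $D$ exhausts $M_\infty$, the $\phi_D$ increase to a bounded solution on $M_\infty$.

So we may assume that $|B|$ is bounded. We pass to the universal cover and normalize $\inf\phi=0$. The Ricci curvature is bounded below, so the Omori--Yau maximum principle \cite{Y} gives points at which $\Delta\phi\ge-1/j$. Since $|H|$ is constant and $|H|^2\le n|B|^2\le-n\Delta\phi$, we get $H=0$.
\end{proof}

From now on $M$ is as in Lemma \ref{reduce}. Given $x_0\in M$, we translate so that $X(x_0)=0$, and we put $P=\gamma(x_0)$. Let $\Pi(x)$ be the orthogonal projection onto $T_xM$, and $\Pi_0=\Pi(x_0)$. If $\phi(x_0)$ is small, then $M$ can follow any path in $P$, on every scale.

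\begin{lem}\label{path}
For every $\kappa>0$ there is $\varepsilon>0$ with the following property. Let $\phi(x_0)<\varepsilon$ and $R>0$, and let $\beta:[0,1]\to P$ have Lipschitz constant at most $R$, with $\beta(0)=0$. Then there is a continuous path $c:[0,1]\to M$ with $c(0)=x_0$ and $|X\circ c-\beta|\le\kappa R$.
\end{lem}

\begin{proof}
Let $b_t$ be a standard Brownian motion in $\R^{n+m}$. The solution of the Stratonovich equation $d\xi_t=\Pi(\xi_t)\circ db_t$, $\xi_0=x_0$, is a Brownian motion on $M$. It does not explode, since the Ricci curvature is bounded below; see \cite[Chapters 3 and 4]{Hs}. As $\Delta X=0$, It\^o's formula gives
\[
X(\xi_t)-\Pi_0b_t=\int_0^t\big(\Pi(\xi_s)-\Pi_0\big)\,db_s .
\]
The function $q=|\Pi-\Pi_0|^2$ is a smooth function of $\gamma$, so $\Delta q\le C|B|^2$ with $C=C(n,m)$. Thus $q+C\phi$ is bounded and superharmonic, and $\mathbb E\,q(\xi_t)\le C\phi(x_0)$ for all $t$. By Doob's inequality,
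\[
\mathbb P\Big(\sup_{t\le R^2}|X(\xi_t)-\Pi_0b_t|>\tfrac12\kappa R\Big)\le\frac{4C\varepsilon}{\kappa^2}.
\]
On the other hand, $s\mapsto R^{-1}\Pi_0b_{R^2s}$ is a standard Brownian motion in $P$, and $\beta/R$ is $1$-Lipschitz. By the Cameron--Martin formula,
\[
\mathbb P\Big(\sup_{s\le1}|\Pi_0b_{R^2s}-\beta(s)|\le\tfrac12\kappa R\Big)\ge p_0(n,\kappa)>0 .
\]
If $4C\varepsilon/\kappa^2<p_0$, then some sample path $c(s)=\xi_{R^2s}$ has the required property.
\end{proof}

A path provided by Lemma \ref{path} need not visit all of $M$. We use (i) to show that nothing else is there.

\begin{lem}\label{cone}
For every $\kappa\in(0,\frac1{100})$ there is $\varepsilon>0$ such that if $\phi(x_0)<\varepsilon$, then $X$ is proper, $X^{-1}(0)=\{x_0\}$, and
\[
\dist(X,P)\le15\kappa\delta^{-1}|X|\qquad\text{on }M .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the fibration.} Let $p$ be the orthogonal projection onto $L$, and let $\pi=p\circ X$. By (i), $\pi$ is a submersion, and the horizontal lift of a vector $v\in L$ has length at most $|v|/\delta$. Since $M$ is complete, horizontal lifts of segments exist. Let $\tau(x,v)$ be the endpoint of the lift, starting at $x$, of the segment from $\pi(x)$ to $v$. The map $\tau$ is continuous, and
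\begin{equation}\label{tau}
\dist_M\big(x,\tau(x,v)\big)\le\delta^{-1}|\pi(x)-v| .
\end{equation}
Put $\Gamma_v=\pi^{-1}(v)$. Then $\tau(\cdot,0):\Gamma_v\to\Gamma_0$ is a homeomorphism with inverse $\tau(\cdot,v)$, and $M$ is homeomorphic to $L\times\Gamma_0$. As $M$ is simply connected, $\Gamma_0$ is a line. We identify it with $\R$ in such a way that $x_0$ corresponds to $0$.

Let $e$ be a unit vector spanning the kernel of $p|_P$, and put $h=\lan X,e\ran$. For $v\in L$, let $\hat v\in P$ be the vector with $\hat v\perp e$ and $p\hat v=v$. Then $|\hat v|\le|v|/\delta$. Choose $\varepsilon$ so that Lemma \ref{path} holds with $\kappa\delta/8$ in place of $\kappa$. We claim that whenever $|v|\le\delta R$, there is a continuous path $c:[-1,1]\to\Gamma_v$ with
\begin{equation}\label{arc}
|X(c(s))-\hat v-sRe|\le\kappa R ,
\end{equation}
and with $c(0)=x_0$ if $v=0$. For $v\neq0$, apply Lemma \ref{path} to the polygon with vertices $0$, $\hat v-Re$, $\hat v+Re$, whose length is at most $4R$. Keep the part of the path which corresponds to the second edge, and move it into $\Gamma_v$ by $\tau(\cdot,v)$. By \eqref{tau}, the total error is at most $\frac12\kappa\delta R+\frac12\kappa R\le\kappa R$. For $v=0$, do the same with the two segments from $0$ to $\pm Re$ and join the resulting paths at $x_0$.

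\emph{Step 2: the central fiber.} For each $R>0$ fix such a path $c_R$ in $\Gamma_0$, and put $y_R^\pm=c_R(\pm1)$. The interval between $0$ and $y_R^\pm$ is covered by $c_R(\pm[0,1])$. So on this interval
\begin{equation}\label{interval}
\pm h\ge-\kappa R,\qquad|X|\le(1+\kappa)R,
\end{equation}
while $\pm h(y_R^\pm)\ge(1-\kappa)R$. If $\frac12\le R'/R\le2$, it follows that neither of the points $y_R^+$, $y_{R'}^-$ lies between $0$ and the other. Hence they are on opposite sides of $0$. So we can orient $\Gamma_0$ in such a way that $y_R^-<0<y_R^+$ for all $R$.

By \eqref{interval} we have $y_R^+<y_{2R}^+$. So $y_R^+=c_{2R}(s_0)$ for some $s_0\in[0,1]$, and \eqref{arc} gives $2s_0\ge1-3\kappa$. Every $y\in[y_R^+,y_{2R}^+]$ equals $c_{2R}(s)$ for some $s\ge s_0$. Hence $h(y)\ge(1-5\kappa)R\ge R/2$. Moreover $y^+_{2^jR}\to+\infty$ as $j\to\infty$, because $|X(y^+_{2^jR})|\to\infty$. The negative side is treated in the same way. Thus for every $R>0$
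\begin{equation}\label{order}
\begin{aligned}
h&\le-R/2&&\text{on }(-\infty,y_R^-],\\
|X|&\le2R&&\text{on }[y_R^-,y_R^+],\\
h&\ge R/2&&\text{on }[y_R^+,\infty).
\end{aligned}
\end{equation}
If $X(y)=0$, then $y\in\Gamma_0$, and $y\in(y_R^-,y_R^+)$ for all $R$. So $X$ vanishes on the interval between $0$ and $y$. Since $X$ is an immersion, $y=x_0$.

\emph{Step 3: the other fibers.} Let $\rho>0$ and $R=5\rho/\delta$, and let $y\in M$ satisfy $|X(y)|\le\rho$. Put $v=\pi(y)$ and $y_0=\tau(y,0)$. By \eqref{tau}, $|X(y_0)|\le2\rho/\delta<R/2$. So $y_0\in(y_R^-,y_R^+)$ by \eqref{order}. Thus $y$ lies within distance $\rho/\delta$ of a compact arc which depends only on $\rho$. This proves that $X$ is proper.

Now let $c$ be a path in $\Gamma_v$ satisfying \eqref{arc} with $3R$ in place of $R$. By \eqref{tau},
\[
\pm h\big(\tau(c(\pm1),0)\big)\ge3(1-\kappa)R-R/5>2R .
\]
By \eqref{order}, the two points $\tau(c(\pm1),0)$ lie on opposite sides of $[y_R^-,y_R^+]$, and hence of $y_0$. Therefore $y$ lies on the path $c$, and $\dist(X(y),P)\le3\kappa R=15\kappa\rho/\delta$. Taking $\rho=|X(y)|$ completes the proof.
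\end{proof}

The last ingredient is volume doubling in a thin slab. This is a case of a theorem of Colding--Minicozzi \cite{CM}, and it is closely related to White's work on area blow-up \cite{Wh}. We give the short barrier proof.

\begin{lem}\label{double}
There are $\kappa_1,C>0$, depending only on $n$, with the following property. If $M$ is minimal and properly immersed, and $\dist(X,P)\le\kappa_1$ on $M_4$ for some $n$-dimensional subspace $P$, then $\Vol(M_2)\le C\Vol(M_1)$.
\end{lem}

\begin{proof}
Let $\Pi_0$ be the projection onto $P$. Put $u=(I-\Pi_0)X$ and
\[
E=|(I-\Pi_0)\Pi|^2=|(I-\Pi)\Pi_0|^2 .
\]
Then $\Delta|u|^2=2E$ and $|X^N|\le|u|+\sqrt E\,|X|$. The function
\[
\Psi=e^{-n|X|^2}-e^{-9n}+24n^2|u|^2
\]
satisfies
\[
\Delta\Psi=2n^2e^{-n|X|^2}\big(2|X^T|^2-1\big)+48n^2E .
\]
Let $\kappa_1\le\frac14$ and consider a point of $M_4\setminus M_1$. If $E\le\frac1{16}$, then $|X^T|^2\ge\frac34$, so $\Delta\Psi\ge n^2e^{-16n}$. If $E>\frac1{16}$, then $\Delta\Psi\ge n^2$. For small $\kappa_1$ we have $\Psi<0$ near $\{|X|=4\}$. Also $\Psi\ge e^{-4n}-e^{-9n}$ on $M_2$. Hence, with $c,C>0$ depending only on $n$,
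\[
0\ge\int_{M_4}\Psi_+\Delta\Psi\ge c\Vol(M_2\setminus M_1)-C\Vol(M_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M$ be a non-flat counterexample as in Lemma \ref{reduce}, and choose $x_j$ with $\phi(x_j)\to0$. By Lemma \ref{cone}, $X$ is proper. Moreover, for large $j$, the point $X(x_j)$ has only one preimage, and $M$ lies in a cone with vertex $X(x_j)$ about the tangent plane at $x_j$, whose aperture tends to zero.

Let $\Theta_j(\rho)$ be the volume of the part of $M$ in the ball of radius $\rho$ about $X(x_j)$, divided by the volume of the Euclidean $n$-ball of radius $\rho$. This function is nondecreasing, and $\Theta_j(0^+)=1$. It is continuous, because $\Delta|X-X(x_j)|^2=2n$ forces the level sets of $|X-X(x_j)|$ to have measure zero. Its limit $\Theta_\infty\le\infty$ at infinity does not depend on $j$. If $\Theta_\infty=1$, the monotonicity formula shows that $M$ is a cone which is smooth at its vertex, and hence a plane. So $\Theta_\infty>1$.

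Fix $\Theta$ with $1<\Theta<\min\{2,\Theta_\infty\}$, and choose $\rho_j$ with $\Theta_j(\rho_j)=\Theta$. Translate $X(x_j)$ to the origin and dilate by $1/\rho_j$. By Lemma \ref{double}, the resulting submanifolds have bounded volume in $\B_2$. By Allard's compactness theorem \cite[\S42]{Si}, a subsequence converges in $\B_2$ to a stationary integral varifold. It is supported in an $n$-plane through the origin. By the constancy theorem \cite[\S41]{Si}, it is an integer multiple of this plane. The volumes in $\B_1$ converge, so $\Theta$ is an integer. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bw}]
Proposition \ref{super} verifies the hypotheses of Theorem \ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
After renumbering the coordinates, we may assume $\alpha=i=1$. Use the standard basis to define $P_t$. Then
\[
w(\gamma,P_0)=\Delta_f^{-1}>0,\qquad w(\gamma,P_{\pi/2})=\Delta_f^{-1}\,\partial_1f^1 .
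\]
So the Gauss image lies in $\{r\ge\beta^{-1},\ |\theta|\le\frac\pi2\}$, which is a compact subset of $\W_{1/3}$. An entire graph is complete, and Theorem \ref{Bw} applies.
\end{proof}

\section{Appendix}

We check that the hypotheses of our theorems play a real role. The examples are classical hypersurfaces with symmetry.

Let $n\ge3$, and let $M=\{(z,y)\in\R^2\times\R^{n-1}:|z|=a(|y|)\}$. This hypersurface is minimal if $a=a(s)$ solves
\[
\frac{a''}{1+a'^2}+(n-2)\frac{a'}s=\frac1a .
\]
Take the regular solution with $a(0)=1$ and $a'(0)=0$, and put $q=aa'/s$. Then $q(0)=\frac1{n-1}$ and
\[
sq'=a'^2+(1+a'^2)\big(1-(n-2)q\big)-q .
\]
The right hand side is nonnegative when $q\le\frac1{n-1}$ and negative when $q\ge\frac2{n-2}$. So $q$ stays between these two values. Hence $a^2\ge1+\frac{s^2}{n-1}$ and
\[
0\le a'=\frac{qs}a\le\frac{2\sqrt{n-1}}{n-2}.
\]
The solution therefore exists for all $s$, and $M$ is a non-flat, properly embedded minimal hypersurface with Euclidean volume growth. Its unit normal lies within distance $2\sqrt{n-1}/(n-2)$ of the great circle $S^n\cap(\R^2\times\{0\})$. So in high dimensions a thin tube about a single closed geodesic already contains the Gauss image of a non-flat example. This $M$ satisfies (i) of Theorem \ref{B} with $L=\{0\}\times\R^{n-1}$, so (ii) cannot be omitted.

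The catenoid of dimension $n\ge3$ has two asymptotically Euclidean ends, and $|B|=O(|X|^{-n})$ on them. Hence the Green potential of $|B|^2$ is bounded. So (i) cannot be omitted from Theorem \ref{B}. The same example shows that in Theorem \ref{A2} the field $Y_\Xi$ cannot be replaced by the gradient of an arbitrary bounded function on $M$. It has to come from the Grassmann manifold, as used in Lemma \ref{cancel}.

\end{document}
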